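\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\hcost}{\widehat{\mathrm{cost}}}

\title{A Short Proof for Online Flexible Busy Time Scheduling on
Heterogeneous Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit online busy time scheduling on heterogeneous machines, in which $n$
jobs of a common processing time $p$ arrive with deadlines and must be run on
machines that differ in cost and capacity. Calinescu, C\u{a}linescu, Davies,
Khuller, and Zhang obtained competitive ratios of $8(2p-1)/p$ deterministically
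and $4(2p-1)/(p\ln 2)$ with randomization, both in time $O(n\log n)$.

We give a short, self-contained proof of both results. It rests on a new rule
for choosing the size of a batch: look back over the preceding batches for as
long as they are full of jobs due no later than the current job, and take the
smallest size not seen. With this rule, one application of the earliest deadline
first property replaces the nested intervals and the induction at the center of
the original proof.
\end{abstract}

\section{Introduction}

Busy time scheduling models a customer who rents servers and pays for the time
they are switched on. A machine of \emph{type} $i$ can run up to $B_i$ jobs at
once, and it costs $c_i$ in every timeslot in which it runs at least one. Any
number of machines of each type may be rented. Job $j$ is revealed at its release
time $r_j$, together with its deadline $d_j$. It must run on one machine for $p$
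consecutive timeslots inside its \emph{window} $[r_j,d_j]$, where $p$ is the same
for all jobs. The objective is to minimize the total cost.

When a job can wait no longer, an online algorithm has to decide how much
capacity to rent along with it. A small machine forgoes the economy of scale. A
large one may be spent on jobs that could have ridden along with later arrivals.
Calinescu, C\u{a}linescu, Davies, Khuller, and Zhang \cite{CCDKZ,CDKZ24} showed
that a constant competitive ratio is possible nonetheless. Most of the work in
their proof goes into justifying the way this one decision is made. We show that
the decision can be made in a way that needs very little justification.

\subsection{Our results}

We reprove the two main theorems of \cite{CCDKZ}, with the same ratios and
running time. Throughout, $n$ is the number of jobs.

\begin{theorem}\label{thm:det}
For every $p\ge 1$, busy time scheduling of jobs with processing time $p$ on
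heterogeneous machines admits a deterministic online algorithm that is
$8(2p-1)/p$-competitive and runs in time $O(n\log n)$.
\end{theorem}

\begin{theorem}\label{thm:rand}
For every $p\ge 1$, the same problem admits a randomized online algorithm that is
$4(2p-1)/(p\ln 2)$-competitive against an oblivious adversary and runs in time
$O(n\log n)$.
\end{theorem}

We keep the framework of \cite{CCDKZ}. Prices are rounded to a doubling scale of
\emph{levels}. Jobs are collected into batches that last $2p-1$ timeslots and are
filled by earliest deadline first (EDF). A batch is paid for by the jobs of a
full batch one level below it. The two-part charging in Lemma~\ref{lem:lb} is
also their idea, which we prove here in a leaner form.

What is new is the choice of levels. In \cite{CCDKZ}, each new batch grows a
sequence of nested intervals, passing from an earlier batch to the earliest
release time among its jobs, and from there to another batch. An induction along
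this sequence shows that every batch encountered is full and holds only jobs with
early deadlines. Our rule looks only at batches with these two properties, and
stops at the first batch that lacks one. There is then nothing to prove by
induction, and the batch at which we stop supplies the separation in time that
the charging needs (Lemma~\ref{lem:witness}).

Two smaller steps also disappear. We do not exchange the first job of one batch
for that of another to keep the paying sets disjoint. Nor do we recut the optimal
schedule into pieces of length $2p-1$; it is enough to inspect every $p$-th
timeslot.

\subsection{Related work}

\textbf{Heterogeneous machines.}
Theorem~\ref{thm:det} first appeared in \cite{CDKZ24}, and
Theorem~\ref{thm:rand} in the full version \cite{CCDKZ}. We know of no other
proof of either. For $p=1$, the full version also proves lower bounds of $4$ for
deterministic and $e$ for randomized algorithms, and a tight deterministic ratio
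of $2$ for agreeable deadlines; we do not revisit these. Jobs that must start on
arrival, but have arbitrary lengths and sizes, were studied by Ren and Tang
\cite{RT20} and by Liu and Tang \cite{LT21}.

\textbf{Homogeneous machines.}
For a single machine type and uniform jobs, Albers and van der Heijden \cite{AH}
give a $2$-competitive algorithm that also fills batches by EDF. When the
capacity is unbounded, Liu, Khuller, and Tang \cite{LKT26} reach the ratio
$1/\ln 2$ with randomization. The question of which machine to rent does not
arise in these settings.

\textbf{Techniques.}
Looking back to the last moment at which EDF had spare capacity, or served a job
with a later deadline, is the classical busy period argument of real-time
scheduling (see, e.g., \cite{BRH90}). There it is a tool of analysis, whereas we
make it part of the algorithm. Taking the least unused level is borrowed from
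first-fit coloring, and taking the cheapest residue class is the familiar
shifting argument \cite{HM85}. Randomly shifted geometric rounding is used as in
\cite{CCDKZ} and goes back to earlier work such as \cite{CNS04,SLLA23}.

\subsection{Preliminaries}

In Section~\ref{sec:main} we state a core lemma and derive both theorems from it.
We then bound the optimum from below in Subsection~\ref{sec:lb}, and give the
algorithm in Subsection~\ref{sec:alg}. No outside result is used.

Timeslots are integers, windows include both endpoints, and $d_j\ge r_j+p-1$ for
every job. The machine types are given in advance, listed by increasing cost, and
we scale the costs so that the cheapest is $c_0=1$. As in \cite{CCDKZ}, running
times do not count one pass over this list. We write $\OPT$ for a fixed optimal
offline schedule.

Fix a \emph{shift} $u\in[0,1)$. For an integer $k\ge 0$, the \emph{price} and the
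\emph{size} of level $k$ are
\[
  w_k=2^{k+u},\qquad
  N_k=\max\bigl\{\,2N_{k-1},\ \max\{B_i : c_i\le w_k\}\,\bigr\},
\]
where $N_{-1}=0$. Thus level $k$ stands for either one machine or two copies of
level $k-1$. It provides total capacity $N_k$ on identical machines that together
cost at most $w_k$ per timeslot. Since $N_0\ge1$ and $N_k\ge 2N_{k-1}$,
\begin{equation}\label{eq:levels}
  N_k\ge 2^k
  \qquad\text{and}\qquad
  \frac{w_0}{N_0}\ge\frac{w_1}{N_1}\ge\frac{w_2}{N_2}\ge\cdots.
\end{equation}
Let $\hat c_i$ be the smallest price $w_k$ that is at least $c_i$, and let
$\hcost(\OPT)$ be the cost of the schedule $\OPT$ when every $c_i$ is replaced by
$\hat c_i$.

\section{Online Algorithms for Uniform Jobs}\label{sec:main}

\begin{lemma}\label{lem:core}
For every shift $u\in[0,1)$ there is a deterministic online algorithm that runs
in time $O(n\log n)$ and has cost at most
\[
  \frac{4(2p-1)}{p}\cdot\hcost(\OPT).
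\]
\end{lemma}

\subsection{Proofs of Theorems \ref{thm:det} and \ref{thm:rand} assuming
Lemma \ref{lem:core}}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Take $u=0$. Then $\hat c_i<2c_i$ for all $i$, so
$\hcost(\OPT)\le 2\,\cost(\OPT)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rand}]
Draw $u$ uniformly from $[0,1)$. As $c_i\ge1$, the number
$\log_2(\hat c_i/c_i)$ is the fractional part of $u-\log_2c_i$, and so is uniform
on $[0,1)$. Hence $\mathbb{E}[\hat c_i]=c_i\int_0^1 2^x\,dx=c_i/\ln2$. The
adversary is oblivious, so $\OPT$ does not depend on $u$, and
$\mathbb{E}[\hcost(\OPT)]=\cost(\OPT)/\ln2$.
\end{proof}

\subsection{A lower bound on \texorpdfstring{$\hcost(\OPT)$}{the optimum}}
\label{sec:lb}

\begin{definition}\label{def:witness}
A \emph{witness family} is an indexed family of nonempty sets of jobs, each set
$S$ having a level $k(S)\ge0$, such that:
\begin{enumerate}
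\item Jobs from two different sets of the same level have disjoint windows.
\item The sets of positive level are pairwise disjoint, and each set of level
$k\ge1$ has $N_{k-1}$ jobs.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:lb}
Every witness family satisfies
$\sum_S w_{k(S)}\le\frac4p\cdot\hcost(\OPT)$.
\end{lemma}

\begin{proof}
Choose a residue class of timeslots modulo $p$ that contributes at most a $1/p$
fraction of $\hcost(\OPT)$. For each timeslot in this class and each machine of
$\OPT$ that is busy in it, call the jobs running there a \emph{group}. Every job
runs in exactly one timeslot of the class, so the groups partition the jobs. A
group on a machine of type $i$ gets the level $\ell$ with $w_\ell=\hat c_i$; it
has at most $B_i\le N_\ell$ jobs. The prices of the groups sum to at most
$\hcost(\OPT)/p$. It therefore suffices to charge $\sum_S w_{k(S)}$ to the groups
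so that a group of level $\ell$ receives at most $4w_\ell$. Consider a set $S$ of
level $k$.

\emph{If $S$ meets a group of level at least $k$,} charge $w_k$ to one such
group. The windows of the jobs in a group share a timeslot, so by Condition~(1) a
group meets at most one set of each level. A group of level $\ell$ thus receives
at most $w_0+\dots+w_\ell<2w_\ell$ in this way.

\emph{Otherwise,} $k\ge1$ and all $N_{k-1}$ jobs of $S$ lie in groups of level at
most $k-1$. Split $w_k$ evenly among these jobs. By \eqref{eq:levels}, a job in a
group of level $\ell$ is charged $2w_{k-1}/N_{k-1}\le 2w_\ell/N_\ell$. By
Condition~(2) no job is charged twice, so a group of level $\ell$ receives at
most $2w_\ell$ in this way as well.
\end{proof}

\subsection{The core algorithm and its analysis}\label{sec:alg}

A \emph{batch} $X$ has a level $k(X)$ and a timeslot $m(X)$, its \emph{midpoint}.
It uses its own set of level-$k(X)$ machines, and it is \emph{full} once it has
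received $N_{k(X)}$ jobs. At most one batch at a time is \emph{open} to new jobs.
For a closed batch $Z$, let
\[
  D(Z)=
  \begin{cases}
    \text{the latest deadline of a job in $Z$} & \text{if $Z$ is full,}\\
    \infty & \text{otherwise.}
  \end{cases}
\]
We order the batches by when they are opened, and choose levels as follows.

\begin{quote}
\textbf{Level rule.} The \emph{run} of a new batch $X$ is the longest (possibly
empty) sequence of consecutive batches that ends just before $X$ and in which
every batch $Z$ has $D(Z)\le m(X)$. The level $k(X)$ is the least level that does
not occur in the run.
\end{quote}

Algorithm~\ref{alg:core} keeps the waiting jobs in a set $W$, initially empty. A
waiting job $j$ is \emph{urgent} at time $\tau$ if $d_j=\tau+p-1$, that is, if
$\tau$ is its last chance to start.

\begin{algorithm}[ht]
\caption{The core algorithm, in timeslot $\tau$}\label{alg:core}
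\begin{algorithmic}[1]
\State Add the jobs released at $\tau$ to $W$.
\While{some job is urgent, or $W\neq\emptyset$ and the open batch has midpoint
$\tau$}
  \State Remove from $W$ a job $j$ with the earliest deadline.
  \State If no batch is open, open one with midpoint $d_j$, using the level rule.
  \State Start $j$ now in the open batch, and close the batch if it is full.
\EndWhile
\State If the open batch has midpoint $\tau$, close it.
\end{algorithmic}
\end{algorithm}

For example, let $p=1$ and $N_k=2^k$. Release eight jobs at time $0$, with
deadlines $1,\dots,8$, and a ninth with window $[5,5]$. Batches of levels $0,1,2$
open at times $1,2,4$. The last of them has $D=7$, so the batch opened for the
ninth job has an empty run and gets level $0$. At time $8$ the run consists of
all four batches, and the new batch gets level $3$.

No urgent job is left waiting when the loop ends, so every job meets its
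deadline. A batch $X$ is opened only for an urgent job, and hence at time
$m(X)-p+1$. In particular, midpoints are nondecreasing along the order of the
batches. The jobs of $X$ start in $[m(X)-p+1,\,m(X)]$, so its machines are busy
for at most $2p-1$ timeslots. Therefore
\begin{equation}\label{eq:cost}
  \text{the cost of Algorithm~\ref{alg:core} is at most }
  (2p-1)\sum_X w_{k(X)}.
\end{equation}

The analysis needs one property of EDF.

\begin{proposition}\label{prop:edf}
If job $j$ is placed in a batch after $Z$, and $r_j\le m(Z)$, then
$D(Z)\le d_j$.
\end{proposition}

\begin{proof}
If $Z$ never became full, then the loop would have emptied $W$ at time $m(Z)$
with $Z$ still open, and $j$ would be in $Z$ or in an earlier batch. So $Z$ is
full. Let $j'$ be a job of $Z$, started at time $\tau$. If $r_j\le\tau$, then $j$
was waiting when $j'$ was chosen, so $d_{j'}\le d_j$. If not, then
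$\tau<r_j\le m(Z)$, so $j'$ was started because it was urgent, and
$d_{j'}=\tau+p-1<r_j+p-1\le d_j$.
\end{proof}

We now give each batch $X$ a set $S(X)$ of level $k(X)$. If $k(X)=0$, let $S(X)$
consist of the first job of $X$. If $k(X)\ge1$, then by the level rule the run of
$X$ contains a batch of level $k(X)-1$, and we let $S(X)$ be the job set of one
such batch. In both cases,
\begin{equation}\label{eq:due}
  d_j\le m(X)\qquad\text{for all } j\in S(X).
\end{equation}

\begin{lemma}\label{lem:witness}
The sets $S(X)$ form a witness family.
\end{lemma}

\begin{proof}
Let $X'$ come before $X$ and have the same level. By the level rule, $X'$ is not
in the run of $X$. So the last batch $Z$ before $X$ with $D(Z)>m(X)$ exists, and
it is $X'$ or a later batch. Any job $j\in S(X)$ is placed in a batch after $Z$,
and $d_j\le m(X)<D(Z)$ by \eqref{eq:due}. Proposition~\ref{prop:edf} now gives
\[
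  r_j>m(Z)\ge m(X').
\]
By \eqref{eq:due} again, the jobs of $S(X')$ are all due by $m(X')$. This proves
Condition~(1).

A set of level $k\ge1$ is the job set of a full batch of level $k-1$, so it has
$N_{k-1}$ jobs. Two sets of different positive levels come from different
batches, and two sets of the same level are disjoint by Condition~(1). This
proves Condition~(2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:core}]
The cost bound follows from \eqref{eq:cost} and Lemmas~\ref{lem:lb}
and~\ref{lem:witness}.

For the running time, store $W$ in a heap keyed by deadline, and jump directly to
the next timeslot in which a job is released, a job becomes urgent, or the open
batch reaches its midpoint. Level $k\ge1$ is used only after $N_{k-1}$ jobs have
filled a batch, so by \eqref{eq:levels} only $O(\log n)$ levels are used. Their
sizes are computed on demand, in one pass over the machine types, and the
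machines of a batch are rented one at a time as jobs need them.

For each level $k$, store the maximum $E_k$ of $D$ over the most recent batch of
level $k$ and all batches after it, with $E_k=\infty$ if level $k$ has not been
used. Level $k$ occurs in the run of a new batch $X$ exactly when $E_k\le m(X)$.
Choosing a level, and updating the values $E_k$ when a batch closes, thus take
time $O(\log n)$. There are at most $n$ batches, so the total time is
$O(n\log n)$.
\end{proof}

\section{Conclusion and Future Directions}

Reading the level of a batch off the run that precedes it gives short proofs of
both upper bounds of \cite{CCDKZ}, for all $p$ at once. The constants are
unchanged. For $p=1$, the best deterministic ratio still lies between $4$ and
$8$, and the best randomized ratio between $e$ and $4/\ln2$. Each of the two
charges in Lemma~\ref{lem:lb} accounts for half of the upper bound, and the first
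alone would match the deterministic lower bound of $4$. It would be interesting
to find a level rule under which one payment covers both.

\end{document}
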